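\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reset}{\mathtt{reset}}
\newcommand{\scale}{\mathrm{sc}}

\title{\bf Almost-Optimal Autonomous Exploration\\ in Countable Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
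\maketitle

\begin{abstract}
An agent moves in an unknown Markov decision process with a finite or countably infinite set of states and with $A$ actions, one of which brings it back to its starting state. Given a radius $L$ and an accuracy $\eps$, it has to discover all states that can be reached incrementally in at most $L$ expected steps, and to learn for each of them a policy that is optimal up to a factor $1+\eps$. This task, introduced by Lim and Auer in 2012, is called autonomous exploration. Its cost is the number of steps made by the agent.

Let $S$ be the number of states that can be reached incrementally in $(1+\eps)L$ expected steps. Cost $\Omega(LSA/\eps^2)$ is known to be necessary, while the best upper bound in terms of $S$ is $\tO(LS^2A/\eps^2+L^3S^2A)$ in the worst case. We close this gap up to logarithmic factors. Our algorithm works at cost $\tO(LSA/\eps^2)$, with no additive term, for every $0<\eps\le 1$. It does not know $S$, makes no assumption on the transitions, and returns deterministic stationary policies.

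\vspace*{0.5cm}
\noindent{\bf keywords:} autonomous exploration, Markov decision process, sample complexity
\end{abstract}

\section{Introduction}

\subsection{The background}

A robot that is switched on in an unfamiliar place may be given no task for some time. It can use this time to find out which locations are nearby and how to get to each of them. If its moves have random outcomes, it has to repeat them many times before it can rely on them. Moreover, the world may be huge, so the effort should depend only on the size of the neighborhood to be learned. Lim and Auer \cite{LA} formalized this task under the name of \emph{autonomous exploration}. It is one of the basic theoretical models of reinforcement learning without rewards.

\subsection{The model and the problem}

The environment is a Markov decision process (MDP) with a finite or countably infinite set $\cS$ of states and with $A\ge2$ actions. When the agent takes action $a$ in state $s$, it moves to a state drawn from an unknown distribution $P_{s,a}$, and it observes this state. This is one \emph{step}. The agent starts at a state $s_0$. A known action $\reset$ leads from every state to $s_0$.

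A \emph{policy} is a map from states to actions. Thus policies are deterministic and stationary; we use the word \emph{strategy} for a rule that may depend on the past. A policy or a strategy is \emph{restricted to} a set $K$ if it takes action $\reset$ at all states outside $K$. We denote by $V^\pi_g(s)$ the expected number of steps in which policy $\pi$ reaches state $g$ from state $s$. For a finite set $K$ containing $s_0$, let
\[
V_{K,g}(s)=\min\{V^\pi_g(s):\pi\text{ is restricted to }K\},\qquad d_K(g)=V_{K,g}(s_0).
\]
For $L\ge1$, the set $\cS_L$ of \emph{incrementally $L$-controllable states} consists of the states that can be obtained by starting from $K=\{s_0\}$ and repeatedly adding to $K$ a state $g$ with $d_K(g)\le L$. This is equivalent to the original definition \cite[Lemma 1]{CTLP}, and the set $\cS_L$ is always finite \cite[Proposition 6]{LA}.

The agent receives $L\ge1$, $0<\eps\le1$ and $0<\delta<1$. With probability at least $1-\delta$, it must stop and output a set $K\supseteq\cS_L$ and policies $(\pi_g)_{g\in K}$. The \emph{weak version} of the problem \cite{LA} requires that $V_g^{\pi_g}(s_0)\le(1+\eps)L$ for all $g\in\cS_L$. The \emph{strong version}, called $\mathrm{AX}^+$ in \cite{CTLP}, requires that $V_g^{\pi_g}(s_0)\le(1+\eps)d_{\cS_L}(g)$ for all $g\in\cS_L$. The \emph{cost} of an algorithm is the number of steps it makes; computations are not counted. Throughout the paper,
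\[
S=|\cS_{(1+\eps)L}|,
\]
and $\tO$ hides powers of $\log(LSA/(\eps\delta))$. The agent does not know $S$.

Cai, Ma and Du \cite{CMD} proved the lower bound $\Omega(LSA/\eps^2)$. It has been matched only under extra assumptions on the MDP, and then only for small $\eps$. We address the question left by these results:
\begin{quotation}
\noindent Can autonomous exploration be accomplished at cost $\tO(LSA/\eps^2)$ in every MDP and for every accuracy?
\end{quotation}

\subsection{Our results}

The answer is positive. Our main result, Theorem~\ref{th:main}, is an algorithm that solves the strong version at cost
\[
\cO\Big(\frac{LSA}{\eps^2}\log^5\frac{LSA}{\eps\delta}\Big)
\]
for all $L\ge1$ and $0<\eps\le1$. Its output satisfies $\cS_L\subseteq K\subseteq\cS_{(1+\eps)L}$. We first obtain this cost for strategies that restart after a deadline (Theorem~\ref{th:restart}), and then convert these strategies into policies.

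We also observe that the lower bound $\Omega(LSA/\eps^2)$ holds already for the weak version and for MDPs in which $\cS_L=\{s_0\}$ (Proposition~\ref{lb}). Hence our algorithm is almost optimal, and $S$ cannot be replaced by $|\cS_L|$ in its cost.

The main difficulty is that the same observations have to serve for many goals and for many sets $K$, which are themselves chosen on the basis of these observations. The usual protection against this dependence is to estimate each $P_{s,a}$ well enough for all possible uses, and it costs an extra factor $S$. We allow the estimates to be wrong. Each plan is checked against a second sample, and an estimate that fails the check is thrown away. The heart of the analysis is a proof that this rarely happens.

\subsection{Related work}

Let $\Gamma\le S$ be the largest number of possible successors in $\cS_{(1+\eps)L}$ of a state of this set under one action. The algorithm of \cite{LA} solves the weak version at cost $\tO(L^3S\Gamma A/\eps^3)$; see \cite[Table 1]{CTLP}. The leading term was improved to $\tO(L^3S\Gamma A/\eps^2)$ in \cite{TPVL}.

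The best previous bounds are those of \cite{CMD} and \cite{CTLP}. In \cite{CMD}, the leading term is $\tO(L|\cS_{2L}|A/\eps^2)$, but $|\cS_{2L}|$ can be exponentially larger than $S$ \cite[Lemma 43]{CTLP}. All the bounds mentioned so far also depend on $\log|\cS|$. Chen, Tirinzoni, Lazaric and Pirotta \cite{CTLP} were the first to handle infinite MDPs and the strong version. Already for the weak version, their cost is
\[
\tO\big(LS\Gamma A/\eps^2+LS^2A/\eps+L^3S^2A\big).
\]
They remove the factor $\Gamma$ under an identifiability assumption, which implies in particular that $\cS_L=\cS_{(1+\eps)L}$. The last two terms remain, so the resulting bound is optimal only for $\eps$ of order at most $\min\{1/S,1/L\}$.

Additive terms of this kind have been eliminated for finite-horizon MDPs that have separate transition distributions at each time step. This was done in \cite{ZCLD} for one reward function, and in \cite{CZ} for a list of reward functions given in advance. These proofs use the fact that the values at one time step are computed only from samples of later time steps. No such order exists in our setting, where the value of a state may depend on itself through cycles.

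We use several known ideas. Alternating between optimistic planning and testing comes from \cite{LA}. Proving optimism only along a fixed order of $\cS_L$ follows \cite{CTLP}. The union bound over all histories of sample sizes is the method of profiles of \cite{ZCLD}. Lemma~\ref{lem:plan}(c) is a version of the leave-one-out argument of \cite{AKY,LWCC}, which was combined with pessimistic planning in \cite{LSCCW}. Reusing a validation sample when the interaction has a short description is studied in \cite{DFHPRR}, and our way of counting discarded samples is in the spirit of \cite{MT}. Section~\ref{sec:stat} first fixes a sampling scheme and then plans pessimistically, as in \cite{LYCF}, and it obtains fresh samples by replaying episodes, as in \cite{CZ}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and defines the objects computed by the algorithm.

For a distribution $P$ and a bounded function $f$ on $\cS$, we write $Pf$ for the mean of $f$ and $\Var_P(f)$ for its variance. A \emph{row} is a pair $i=(s,a)$ with $a\ne\reset$. It is a \emph{row of $K$} if $s\in K$. The \emph{admissible pairs} for $K$ are the rows of $K$ and all pairs $(s,\reset)$. We adopt the convention $1/0=\infty$.

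We use two standard facts. First, in a total-cost problem with nonnegative costs and finitely many actions, the optimal cost over all strategies satisfies the Bellman equation and is attained by a policy \cite{Str}. In particular, no strategy restricted to $K$ reaches $g$ in fewer than $d_K(g)$ expected steps. Also, if $d_K(g)<\infty$, then $V_{K,g}\le1+d_K(g)$, and every $s\neq g$ has an admissible pair $i=(s,a)$ with $V_{K,g}(s)=1+P_iV_{K,g}$.

Second, let $x_1,x_2,\ldots\in[0,1]$ be an adapted sequence with conditional means $\mu_1,\mu_2,\ldots$ Each of the two inequalities
\begin{equation}\label{eq:chernoff}
\sum_{k\le n}\mu_k\le2\sum_{k\le n}x_k+2t,\qquad\qquad \sum_{k\le n}x_k\le2\sum_{k\le n}\mu_k+t
\end{equation}
holds for all $n$ simultaneously with probability at least $1-e^{-t}$. This is the maximal inequality for the supermartingales $\exp\sum(\mu_k/2-x_k)$ and $\exp\sum(x_k-2\mu_k)$.

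\paragraph{Parameters.}
Let $\eta=\eps/200$ and $\kappa=1/(1-2\eta)\le1+3\eta$. The algorithm works in phases, each with a guess $m\ge2$ for $S$. The parameters of a phase are
\[
N=mA,\quad \Lambda=\Big\lceil c_0\ln\frac{NL}{\eps\delta}\Big\rceil,\quad \iota=30\Lambda^2,\quad
R=\Big\lceil\frac{75\Lambda^3}{\eta^2}\Big\rceil,\quad T=\Big\lceil\frac{10^8LN\Lambda^5}{\eta^2}\Big\rceil .
\]
The absolute constant $c_0$ is chosen large enough to ensure that $\Lambda\ge10$ and $2^\Lambda\ge\max\{2T,15m/\delta\}$.

A \emph{scale} is a power of two $B$ with $8\le B<32L$. There are at most $\Lambda$ scales. For $1\le d\le2L$, let $\scale(d)$ be the scale with $8d\le\scale(d)<16d$. With a scale $B$ we associate
\[
\theta=\eta/B,\qquad H=6B\Lambda,\qquad \varphi(x)=x-\theta x^2 .
\]
The function $\varphi$ maps $[0,B]$ into itself, with slopes in $[1-2\eta,1]$. If a function $\psi$ has slopes in $[\alpha,1]$ on $[0,B]$, where $0\le\alpha\le1$, then for $x,x'\in[0,B]$ and $a,b\ge0$,
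\begin{equation}\label{eq:slope}
x\ge x'+a-b\quad\Longrightarrow\quad\psi(x)\ge\psi(x')+\alpha a-b .
\end{equation}
This follows by considering separately the cases $x\ge x'$ and $x<x'$.

\paragraph{Episodes.}
A \emph{goal} is either a state different from $s_0$, or a fictitious state $\bot$ that is never reached. In an \emph{episode} of $(\pi,g,B)$, the agent starts at $s_0$, follows $\pi$ until it has reached $g$ or made $H$ steps, and then resets. This takes at most $H+1\le193L\Lambda$ steps. The \emph{loss} of the episode is the time at which $g$ was reached, or $H+B$ if it was not reached. The loss is at most $7B\Lambda$, and its expectation is denoted by $\ell(\pi,g,B)$. The \emph{restart strategy} of $(\pi,g,B)$ repeats such episodes until it reaches $g$.

\paragraph{Samples.}
A \emph{sample of size $n\geq 1$} for row $i$ is the empirical distribution $X$ of $n$ outcomes of this row. Given a scale $B$, the \emph{score} of $X$ on a function $f:\cS\to[0,B]$ is
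\[
z(X,f)=\frac{\theta n}{2}\max\Big\{0,\ |Xf-P_if|-\frac\theta2\Var_{P_i}(f)\Big\}.
\]
Scores are used only in the analysis.

\paragraph{Plans.}
Consider a finite set $K\ni s_0$, a goal $g$, a scale $B$, and, for every row $i$ of $K$, a distribution $X_i$ and a price $c_i\in[-\infty,\infty]$. For $i=(s,\reset)$ we always put $X_i=P_i$ and $c_i=1$. Write $[x]_B=\min\{B,\max\{0,x\}\}$. For a bounded function $f$, let $(\cT f)(g)=0$ and
\begin{equation}\label{eq:plan}
(\cT f)(s)=\min_{i=(s,a)\text{ admissible}}\big[c_i+(1-\theta)X_if\big]_B\qquad\text{for }s\ne g .
\end{equation}
The operator $\cT$ is monotone, and it is a contraction in the supremum norm. Its fixed point $J$ is called the \emph{plan}. The \emph{greedy policy} takes at each $s\ne g$ an action attaining the minimum for $f=J$, and resets at $g$. It is restricted to $K$. If $c_i$ is infinite, the choice of $X_i$ is irrelevant.

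\medskip
The last item of this section is the lower bound. Hiding one good action at the leaves of a tree is the construction of \cite{CMD}. We put two states in front of the tree in order to make $\cS_L$ trivial.

\begin{proposition}\label{lb}
Let $L\ge16$, $A\ge3$, $0<\eps\le1$, and let $k$ be an integer with $16\le k\le(A-1)^{\lfloor L/4\rfloor}$. For every algorithm solving the weak version with $\delta=1/4$, there is a finite MDP with $\cS_L=\{s_0\}$ and $S=\Theta(k)$ in which, with probability at least $1/4$, the algorithm makes more than $10^{-4}LkA/\eps^2$ steps.
\end{proposition}

\begin{proof}
Take a tree with root $v$, with $\cO(k)$ nodes, at most $A-1$ children per node, and $k$ leaves, all at the same depth $h\le L/4$. The states are the nodes of this tree and three more states $s_0,u,g$. The actions other than $\reset$ behave as follows. From $s_0$, they lead to $u$ with probability $p$, to $v$ with probability $p$, and otherwise back to $s_0$. From $u$ they lead to $v$, and from $g$ to $s_0$. From an internal node they lead deterministically to its children, each child being served by some action. A row $i$ of a leaf leads to $g$ with probability $q_i$, and otherwise stays at the leaf.

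Let $b=L/2-h\ge L/4$, $q=1/b$ and $q'=1/(b+2\eps L)$. For a leaf row $i$, let $\mathcal M_i$ be the MDP with $p=1/(L-1)$, $q_i=q$, and $q_j=q'$ for $j\ne i$. Let $\mathcal M_0$ be the MDP with all $q_j=q'$ and with $p$ slightly smaller than $1/(L-1)$.

We have $d_{\{s_0\}}(u)=d_{\{s_0\}}(v)=(1+p)/p$. If $u$ may be used, the optimal time to reach $v$ is half of this value. Hence in $\mathcal M_0$ we have $\cS_L=\{s_0\}$, and $\cS_{(1+\eps)L}$ contains the whole tree if $p$ is close enough to $1/(L-1)$. In $\mathcal M_i$ all states belong to $\cS_L$, because $L/2+h+b=L$. A policy that reaches $g$ follows one branch of the tree and then repeats one leaf row; we say that it \emph{selects} this row. In $\mathcal M_i$, a policy that does not select $i$ needs at least $(1+2\eps)L$ expected steps.

Let $t=\lfloor10^{-4}LkA/\eps^2\rfloor$, and suppose that in $\mathcal M_0$ the algorithm stops within $t$ steps with probability more than $3/4$. There are $D=k(A-1)\ge32$ leaf rows. By Markov's inequality, one of them, say $i$, is used at most $4t/D$ times in expectation during the first $t$ steps, and is selected by the output with probability at most $4/D\le1/8$. The event that the algorithm stops within $t$ steps without selecting $i$ has probability more than $5/8$ in $\mathcal M_0$, and at most $1/4$ in $\mathcal M_i$.

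Consider the Kullback--Leibler divergence of the law of the first $t$ steps in $\mathcal M_0$ from their law in $\mathcal M_i$. Each use of row $i$ contributes at most $(q-q')^2/(q(1-q))\le350\eps^2/L$, for a total of at most $0.21$. The rows of $s_0$ contribute at most $0.04$ if $p$ is close enough to $1/(L-1)$. By Pinsker's inequality, the two probabilities above differ by at most $\sqrt{1/8}<3/8$, a contradiction.
\end{proof}

\section{Intuition}

This section is an informal guide to the algorithm and its analysis. Suppose that $m$ is close to $S$.

The agent grows a set $K$ of states. It computes optimistic plans, in which a row known from $n$ outcomes receives a rebate proportional to $1/n$. If a plan says that a new state can be reached in about $L$ steps, the agent tests the greedy policy during $\tO(1/\eps^2)$ episodes. If the test is passed, the state joins $K$. Otherwise the agent keeps running this policy until it has enough outcomes to double the sample size of some row. A row can double only logarithmically many times. So there are $\tO(SA)$ tests, each of cost $\tO(L/\eps^2)$.

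For this scheme to be cheap, a policy that fails its test must often visit rows with small samples. This is true if each sample $X_i$ is accurate on the current plan $J$. But $J$ is computed from the $X_i$, and so it may fit their noise.

Suppose that $K$, the goal and the sample sizes were fixed in advance. Then $X_i$ would influence $J$ through a single number, and it would be very unlikely to be inaccurate on $J$. In reality these choices depend on the samples. There are $\exp(\tO(SA))$ possible histories, which is too many to rule out one inaccurate sample. We could hope to rule out $SA$ inaccurate samples, but for this their probabilities should multiply. A priori they do not, since each of these events involves all the samples.

The remedy is to keep a second sample $Y_i$ for each row. Before a plan is used, it is evaluated on both samples. If they disagree for some row, both samples of this row are \emph{erased} at once. Now fix a history. The samples removed by the first erasure play no role in any later plan, and thus in any later erasure. We can condition on all other samples, pay for the first erasure, and continue with the second one. The probabilities now do multiply, and so there are fewer than $mA$ erasures. Collecting the lost samples again does not change the order of the cost.

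It remains possible that $Y_i$ is inaccurate too, and lets a bad plan pass. However, for a fixed history the plans do not depend on the $Y_i$. Hence the scores of these samples are independent, and their sum is $\tO(SA)$. A bound on the sum is enough, because a sample of size $n$ is replaced after $\cO(n)$ visits to its row.

Two devices complete the picture. The slightly concave function $\varphi$ absorbs all variance terms, at the price of a factor $1+\cO(\eps)$ in the values. The fictitious goal $\bot$ stands for all states that have been seen at most once, so that only polynomially many goals can occur, even if $\cS$ is infinite.

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} doubles the guess $m$ until a phase is completed. A phase consists of two procedures, and the execution of each of them is called a \emph{session}. If a session has made $T$ steps, the phase is immediately \emph{abandoned}. When a phase is abandoned, for this or another reason, the agent resets and forgets everything it has observed.

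\begin{algorithm}[H]
\caption{${\tt Explore}(L,\eps,\delta)$}\label{alg:main}
\For{$m=2,4,8,\ldots$}{
$K:={\tt Discover}()$\;
$(\sigma_g,B_g)_{g\in K\setminus\{s_0\}}:={\tt Refine}(K)$\;
\If{the phase has not been abandoned}{\Return $K$ and the restart strategies of the triples $(\sigma_g,g,B_g)$\;}
}
\end{algorithm}

During a session, every row $i$ of $K$ has a \emph{size} $n_i$ and a \emph{buffer} of capacity $2\max\{1,2n_i\}$. If $n_i\ge1$, it also has two samples $X_i$ and $Y_i$ of size $n_i$. At the start of a session, and when a row first becomes a row of $K$, its size is $0$ and its buffer is empty. Every outcome of row $i$ is appended to its buffer, unless the buffer is full. Two operations change the size of a row.
\begin{itemize}
\item To \emph{promote} a row whose buffer is full, the agent sets $n_i:=\max\{1,2n_i\}$, makes the first half of the buffer the new $X_i$ and the second half the new $Y_i$, and opens a new empty buffer.
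\item To \emph{erase} a row, the agent sets $n_i:=0$, discards $X_i$, $Y_i$ and the buffer, and opens a new empty buffer.
\end{itemize}
We denote by $J_{g,B}$ the plan for the current set $K$, the goal $g$, the scale $B$, the current samples $X_i$ and the optimistic prices
\[
c_i=1-\frac{4\iota}{\theta n_i}.
\]

Procedure {\tt Discover} builds the set $K$. A \emph{candidate} is either $\bot$, or a state outside $K$ that has occurred as the outcome of a row in at least two steps of the session.

\begin{algorithm}[H]
\caption{${\tt Discover}()$}
$K:=\{s_0\}$; $B:=\scale(L)$\;
\While{some candidate $g$ satisfies $J_{g,B}(s_0)\le\kappa L$}{
\If{${\tt Attempt}(g,B)$ succeeds}{add $g$ to $K$, and abandon the phase if $|K|>m$\;}
}
\Return $K$\;
\end{algorithm}

Procedure {\tt Refine} starts a new session in which $K$ is fixed. For each state of $K$, it looks for a policy at a scale proportional to the distance to this state.

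\begin{algorithm}[H]
\caption{${\tt Refine}(K)$}
\ForEach{$g\in K\setminus\{s_0\}$}{
$B:=8$\;
\Repeat{a call to {\tt Attempt} with goal $g$ has succeeded}{
\eIf{$J_{g,B}(s_0)>B/4$}{$B:=2B$; abandon the phase if $B\ge32L$\;}{${\tt Attempt}(g,B)$\;}
}
$\sigma_g:=$ the policy used in this call; $B_g:=B$\;
}
\Return $(\sigma_g,B_g)_{g\in K\setminus\{s_0\}}$\;
\end{algorithm}

All steps of a session are made in procedure {\tt Attempt}. Note that $J_{g,B}(s_0)\le B/2$ in every call, and that at most $m$ calls of a session succeed.

\begin{algorithm}[H]
\caption{${\tt Attempt}(g,B)$}\label{alg:attempt}
$J:=J_{g,B}$; $\pi:=$ the greedy policy of $J$\;
\If{some row $i$ of $K$ with $n_i\ge1$ satisfies $Y_i\varphi(J)>\varphi(X_iJ)+4\iota/(\theta n_i)$\label{l:check}}{
erase one such row\;
\Return failure\;}
run $R$ episodes of $(\pi,g,B)$\;\label{l:test}
\eIf{their average loss is at most $J(s_0)+6\eta B$}{$result:=$ success\;}{
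$result:=$ failure\;
\While{no buffer is full}{run an episode of $(\pi,g,B)$\;\label{l:extra}}
}
promote every row whose buffer is full\;
\Return $result$\;
\end{algorithm}

A row satisfying the inequality of line~\ref{l:check} is said to \emph{fail the check}. Line~\ref{l:test} is the \emph{test}, and the episodes of line~\ref{l:extra} are the \emph{extra episodes}. A call with goal $\bot$ never succeeds, since all its losses are equal to $H+B$.

\section{Correctness and complexity analysis}\label{sec:proof}

We begin with four lemmas on episodes, samples and plans. We then show that the plans of a session are optimistic (Lemma~\ref{lem:optimism}) and that a session is short (Lemmas~\ref{lem:progress} and~\ref{lem:session}). These facts are combined in Lemma~\ref{lem:phase}, which implies Theorem~\ref{th:restart}.

\begin{lemma}\label{lem:restart}
Let $\pi$ be restricted to $K$, and let $\ell=\ell(\pi,g,B)\le B-1$. Then the restart strategy of $(\pi,g,B)$ reaches $g$ in at most $\ell$ expected steps. In particular, $d_K(g)\le\ell$.
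\end{lemma}

\begin{proof}
Let $q$ be the probability that an episode misses $g$. We have $q<1$ because $\ell<B$. An episode that misses $g$ takes $H+1$ steps and has loss $H+B$. Hence the expected time to reach $g$ is $(\ell-q(B-1))/(1-q)\le\ell$.
\end{proof}

\begin{lemma}\label{lem:score}
Let $X$ and $Y$ be samples of size $n$ for row $i$, and let $f:\cS\to[0,B]$.
\begin{itemize}
\item[(a)] If $f$ is fixed and $X$ consists of independent draws from $P_i$, then $\Pr[z(X,f)>t]\le2e^{-t}$ for all $t\ge0$. Consequently, $\E\, e^{z(X,f)/2}\le3$.
\item[(b)] $P_i\varphi(f)\le\varphi(Xf)+2z(X,f)/(\theta n)$.
\item[(c)] $Y\varphi(f)\le\varphi(P_if)+2z(Y,\varphi(f))/(\theta n)$.
\item[(d)] $Y\varphi(f)\le\varphi(Xf)+2\big(z(X,f)+z(Y,\varphi(f))\big)/(\theta n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=\Var_{P_i}(f)$ and $\lambda=\theta/2\le1/B$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E\exp(\pm\lambda n(Xf-P_if))\le\exp(n\lambda^2v)$ in the situation of (a). Markov's inequality gives the tail bound, and integrating it gives the bound on the expectation.

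We have $P_i\varphi(f)=\varphi(P_if)-\theta v$. As $\varphi$ is $1$-Lipschitz, the variance of $\varphi(f)$ is at most $v$, and the definition of the score gives
\[
P_i\varphi(f)\le\varphi(Xf)-\frac{\theta v}2+\frac{2z(X,f)}{\theta n},\qquad
Y\varphi(f)\le P_i\varphi(f)+\frac{\theta v}2+\frac{2z(Y,\varphi(f))}{\theta n}.
\]
The first inequality implies (b), the second implies (c), and their sum is (d).
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $U:\cS\to[0,B]$ and $W=\kappa\varphi(U)$. Suppose that $U(s)\ge1+r+P_iU$ for some pair $i=(s,a)$ and some $r\ge0$. If $a=\reset$, then $W(s)\ge1+W(s_0)$. If $i$ is a row and $X$ is a sample of size $n$ for it with $z(X,\varphi(U))\le\iota$, then
\[
W(s)\ge1+r-\frac{3\iota}{\theta n}+XW .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, $W(s)\ge1+r+\kappa\varphi(P_iU)$. This gives the first statement. The second one follows from Lemma~\ref{lem:score}(c) and from $2\kappa\le3$.
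\end{proof}

\begin{lemma}\label{lem:plan}
Let $J$ be a plan with operator $\cT$ and greedy policy $\pi$.
\begin{itemize}
\item[(a)] If $W$ is bounded and $\cT W\le W$, then $J\le W$.
\item[(b)] If $J(s_0)\le B/2$, then $J(s)\ge c_i-\eta+X_iJ$ for every $s\ne g$, where $i=(s,\pi(s))$.
\item[(c)] Suppose that one sample $X_i$ consists of $n\le T$ independent draws from $P_i$, and that all other data of the plan, including all prices, are fixed. Then $\Pr[z(X_i,J)>\iota]\le e^{2\Lambda-\iota}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequence $W,\cT W,\cT^2W,\ldots$ is nonincreasing and converges to $J$.

(b) Because of action $\reset$, we have $J(s)\le1+J(s_0)<B$. So the term of $i$ in \eqref{eq:plan} is not truncated from above, and $J(s)\ge c_i+(1-\theta)X_iJ$. It remains to note that $\theta X_iJ\le\eta$.

(c) For $u\in[0,B]$, let $J^u$ be the fixed point obtained when the term of row $i$ in \eqref{eq:plan} is replaced by the constant $u$. It does not depend on $X_i$. In the supremum norm,
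\[
\|J^u-J^{u'}\|\le\max\{|u-u'|,\ (1-\theta)\|J^u-J^{u'}\|\},
\]
and hence $\|J^u-J^{u'}\|\le|u-u'|$. By uniqueness of fixed points, $J=J^u$ for $u=[c_i+(1-\theta)X_iJ]_B$. Thus $J$ is within distance $\Delta=B/n$ of one of the $n+1$ functions $J^0,J^\Delta,J^{2\Delta},\ldots,J^B$.

Changing $f$ by at most $\Delta$, within the range $[0,B]$, changes $|X_if-P_if|$ by at most $2\Delta$ and $\Var_{P_i}(f)$ by at most $B\Delta$. So it changes the score by at most $2\theta n\Delta\le1$. By Lemma~\ref{lem:score}(a), the probability in question is at most $2(n+1)e^{1-\iota}\le e^{2\Lambda-\iota}$.
\end{proof}

From now on we consider a session, and we condition on everything that happened before it. We generate its randomness as follows. For every row $i$ and every $j\ge1$ there is a \emph{pair of tapes} $(i,j)$. A tape is an infinite sequence of draws from $P_i$, and all draws are independent. The outcomes that fill the first half of the $j$th buffer of row $i$ are read in order from the first tape of the pair $(i,j)$. Those that fill the second half are read from the second tape. Outcomes that are not stored are drawn separately. Each use of a row reads a new draw whose position is determined by the past, so the session has the correct law. Every $X_i$ is given by a prefix of a first tape, and every $Y_i$ by a prefix of a second tape.

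\begin{lemma}\label{lem:optimism}
Fix a set $K'\ni s_0$ of at most $m$ states, a state $g\ne s_0$, and a scale $B$ with $d_{K'}(g)\le B/2$. With probability at least $1-e^{-3\Lambda}$, the following hold at all times of the session when $K'\subseteq K$.
\begin{itemize}
\item[(a)] $J_{g,B}(s_0)\le\kappa d_{K'}(g)$.
\item[(b)] If $g$ has so far been the outcome of a row in at most one step, then $J_{\bot,B}(s_0)\le\kappa d_{K'}(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U=V_{K',g}$ is fixed and takes values in $[0,B]$. Consider the prefixes of length at most $T$ of the first tapes $(i,j)$, where $i$ is a row of $K'$ and $j\le T$. They include all samples $X_i$ that these rows can have in the session. By Lemma~\ref{lem:score}(a), all of them have score at most $\iota$ on $\varphi(U)$, except with probability $2NT^2e^{-\iota}\le e^{-3\Lambda}$. Assume that this is the case, and let $W=\kappa\varphi(U)$.

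Let $s\ne g$, and let $i=(s,a)$ be an admissible pair for $K'$ with $U(s)=1+P_iU$. It is also admissible for $K$. If $i$ is a row of size $0$, its term in $(\cT W)(s)$ is $0$. In the other cases, Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:super}
W(s)\ge1+W(s_0)\ \text{ if }a=\reset,\qquad W(s)\ge c_i+\frac{\iota}{\theta n_i}+X_iW\ \text{ otherwise}.
\end{equation}
Hence $\cT W\le W$, and Lemma~\ref{lem:plan}(a) gives $J_{g,B}(s_0)\le W(s_0)\le\kappa d_{K'}(g)$.

For (b), let $W'$ be equal to $W$, except that $W'(g)=B$. Since $g$ occurs at most once in $X_i$, we have $X_iW'\le X_iW+B/n_i\le X_iW+\iota/(\theta n_i)$. So the operator for the goal $\bot$ satisfies $(\cT W')(s)\le W'(s)$ for $s\ne g$, by \eqref{eq:super}. The same holds at $g$, because $\cT W'\le B$. We conclude as before.
\end{proof}

Next we measure the progress made in an episode. Consider a call to {\tt Attempt} in which no row fails the check. Define the \emph{uncertainty} of a row $i$ of $K$ in this call as
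\[
e_i=\min\Big\{1,\ \frac{8\iota+2z(Y_i,\varphi(J))}{\eta n_i}\Big\}\ \text{ if }n_i\ge1,\qquad e_i=1\ \text{ if }n_i=0 .
\]
For the pairs $i=(s,\reset)$, let $e_i=0$. The \emph{gain} of an episode of this call is the minimum of $1$ and of the sum of the uncertainties over its steps.

\begin{lemma}\label{lem:progress}
In a call in which no row fails the check, the expected gain $\gamma$ of an episode satisfies
\[
\ell(\pi,g,B)\le J(s_0)+4\eta B+8B\Lambda\gamma .
\]
\end{lemma}

\begin{proof}
Let $\psi=\varphi\circ\varphi$. Its slopes are in $[1-4\eta,1]$. Let $F=B+\psi(J)$, so that $B\le F\le2B$.

\begin{claim}\label{cl:drift}
For every $s\ne g$ and for $i=(s,\pi(s))$, we have $F(s)\ge1-5\eta+(1-e_i)P_iF$.
\end{claim}

\begin{proofclaim}
If $e_i=1$, this holds because $F\ge B$. If $\pi(s)=\reset$, it follows from Lemma~\ref{lem:plan}(b) and \eqref{eq:slope}. In the remaining case, $i$ is a row with $n_i\ge1$ and $e_i<1$. The same two facts give
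\[
\psi(J(s))\ge\psi(X_iJ)+1-5\eta-\frac{4\iota}{\theta n_i}.
\]
Let $z=z(Y_i,\varphi(J))$. We apply Lemma~\ref{lem:score}(b) to $Y_i$ and $\varphi(J)$, and then use the fact that $i$ passes the check:
\[
P_i\psi(J)\le\varphi(Y_i\varphi(J))+\frac{2z}{\theta n_i}\le\psi(X_iJ)+\frac{4\iota+2z}{\theta n_i}.
\]
Together, these give $F(s)\ge1-5\eta+P_iF-Be_i$. The claim follows because $P_iF\ge B$.
\end{proofclaim}

Consider a walk that follows $\pi$, but dies with probability $e_i$ during each step that uses pair $i$. Let $\zeta$ be the number of its steps until it dies or arrives at $g$. Give the value $F=0$ to a dead walk. By the claim, every step decreases $F$ by at least $1-5\eta$ in expectation. Hence $\E\zeta\le2B/(1-5\eta)\le3B$ from every starting state. By Markov's inequality, applied to $\Lambda$ consecutive periods of $6B$ steps, $\Pr[\zeta>H]\le2^{-\Lambda}\le\eta$.

Start the walk at $s_0$, and let $u$ be the probability that it dies within $H$ steps. Stopping at time $\min\{\zeta,H\}$, we get
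\[
(1-5\eta)\,\E\min\{\zeta,H\}+(1-u)B\le F(s_0)\le B+J(s_0).
\]
Couple the walk with an episode, so that they agree until the walk dies. Given the episode, the probability of death is at most its gain, so $u\le\gamma$. If the walk does not die within $H$ steps, the loss of the episode is $\min\{\zeta,H\}$, plus $B$ if $\zeta>H$. Otherwise the loss is at most $7B\Lambda$. Therefore
\[
\ell(\pi,g,B)\le(1+6\eta)(J(s_0)+Bu)+\eta B+7B\Lambda u .
\]
Since $J(s_0)\le B/2$, the lemma follows.
\end{proof}

A completed test is \emph{accurate} if its average loss differs from $\ell(\pi,g,B)$ by at most $\eta B$. Given the past, the episodes of a test are independent. By Hoeffding's inequality, a test is inaccurate with probability at most $2\exp(-2R\eta^2/(49\Lambda^2))\le2e^{-3\Lambda}$. A session has at most $T$ tests, so
\begin{equation}\label{eq:tests}
\Pr[\text{some test of the session is inaccurate}]\le e^{-\Lambda}.
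\end{equation}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:session}
Fix a set $D$ of at most $m$ states and a set $G$ of at most $e^{4\Lambda}$ goals. Call the session \emph{regular} if $K\subseteq D$ and $g\in G$ in all its calls to {\tt Attempt}, and all its completed tests are accurate. The probability that the session is regular and makes $T$ steps is at most $3e^{-\Lambda}$.
\end{lemma}

\begin{proof}
The \emph{record} of the session is the following word. We write a letter ${\tt plan}(g,B)$ at the start of each call ${\tt Attempt}(g,B)$, a letter ${\tt erase}(i)$ or ${\tt promote}(i)$ when row $i$ is erased or promoted, and a letter ${\tt add}(g)$ when $g$ is added to $K$.

Consider a prefix of the record of a regular session that contains at most $N$ erasures. Sizes never exceed $T$, so a row is promoted at most $\Lambda$ times without being erased in between. Thus the prefix contains at most $2N\Lambda$ promotions. Every completed call either erases a row, or promotes a row, or is one of at most $m$ successful calls. Hence the length of the prefix is at most
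\[
2(N+2N\Lambda+m)+1\le Q,\qquad\text{where }Q=5N\Lambda .
\]
Let $\mathcal W$ be the set of all words of length at most $Q$ that can be a prefix of the record of a regular session. At most $|G|(\Lambda+1)+2N\le e^{5\Lambda}-1$ different letters occur in them, so $|\mathcal W|\le e^{5\Lambda Q}$.

A word $w\in\mathcal W$ determines, at each of its positions, the set $K$, the sizes of all rows, and the pairs of tapes from which their samples come. Thus every letter ${\tt plan}(g,B)$ of $w$ defines a plan as a function of the first tapes. \emph{We consider this function for all contents of the tapes, whether or not they make the agent produce $w$.} If $w$ is a prefix of the actual record, these plans are the actual ones.

\begin{claim}\label{cl:erase}
The probability that the session is regular and has at least $N$ erasures is at most $e^{-\Lambda}$.
\end{claim}

\begin{proofclaim}
Fix $w\in\mathcal W$ with exactly $N$ erasures, and let $1\le k\le N$. The $k$th erasure concerns some row $i$, whose samples $X_i,Y_i$ come from some pair of tapes $\tau_k$. It directly follows a letter ${\tt plan}$, which defines a plan $J$. Let $\mathcal E_k$ be the event that $X_i$ and $Y_i$ fail the check for $J$. It depends only on the tapes whose samples are in place at this position of $w$.

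By Lemma~\ref{lem:score}(d), $\mathcal E_k$ implies that $z(X_i,J)>\iota$ or $z(Y_i,\varphi(J))>\iota$. Condition on all tapes outside $\tau_k$. The first of these events is bounded by Lemma~\ref{lem:plan}(c). The second is bounded by Lemma~\ref{lem:score}(a), since $J$ does not depend on $Y_i$. Hence
\[
\Pr[\mathcal E_k\mid\text{all tapes outside }\tau_k]\le e^{2\Lambda-\iota}+2e^{-\iota}\le e^{3\Lambda-\iota}.
\]
After the $k$th erasure, the pair $\tau_k$ is never in place again. So $\mathcal E_{k+1},\ldots,\mathcal E_N$ are determined by the tapes outside $\tau_k$, and
\[
\Pr[\mathcal E_k\cap\cdots\cap\mathcal E_N]\le e^{3\Lambda-\iota}\,\Pr[\mathcal E_{k+1}\cap\cdots\cap\mathcal E_N].
\]
By induction, all $N$ events occur with probability at most $e^{(3\Lambda-\iota)N}$.

If a regular session has at least $N$ erasures, then the prefix of its record ending with the $N$th erasure belongs to $\mathcal W$, and all events of this word occur. This has probability at most
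\[
e^{5\Lambda Q}e^{(3\Lambda-\iota)N}=e^{(3\Lambda-5\Lambda^2)N}\le e^{-\Lambda},
\]
as required.
\end{proofclaim}

Let $w\in\mathcal W$, and let $\beta$ be a promotion in $w$. It installs a sample $Y_i$. Let $Z_\beta$ be the largest score $z(Y_i,\varphi(J))$ over the plans $J$ of $w$ made while this sample is in place, each taken at its own scale. If there is no such plan, let $Z_\beta=0$.

\begin{claim}\label{cl:scores}
With probability at least $1-e^{-\Lambda}$, every $w\in\mathcal W$ satisfies $\sum_\beta Z_\beta\le\iota Q$.
\end{claim}

\begin{proofclaim}
Fix $w$ and condition on all first tapes. This fixes all plans of $w$. Distinct promotions use distinct second tapes, so the $Z_\beta$ are independent. By Lemma~\ref{lem:score}(a), $\E\, e^{Z_\beta/2}\le3Q\le e^\Lambda$. There are at most $Q$ promotions, so $\Pr[\sum_\beta Z_\beta>\iota Q]\le e^{\Lambda Q-\iota Q/2}$. The sum of these bounds over $\mathcal W$ is at most $e^{(6\Lambda-15\Lambda^2)Q}\le e^{-\Lambda}$.
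\end{proofclaim}

We also apply the first inequality of \eqref{eq:chernoff}, with $t=\Lambda$, to the gains of the extra episodes of the session. (For this purpose, an episode interrupted by the limit of $T$ steps is imagined to be completed.) Suppose that the session is regular, that this inequality holds, and that neither of the exceptional events of the two claims occurs. We show that the session makes fewer than $T$ steps.

There are fewer than $N$ erasures, so the whole record belongs to $\mathcal W$. We bound the total gain of the extra episodes. The last extra episodes of all calls contribute at most $Q$. At the end of any other extra episode no buffer is full, so all its outcomes of rows were stored in buffers. We charge the uncertainty of each such step to the buffer storing its outcome.

At most $2N$ buffers belong to rows of size $0$, and each of them is charged at most $2$. Every other buffer was opened by a promotion $\beta$, to some size $n$. It stores at most $4n$ outcomes, each charged at most $(8\iota+2Z_\beta)/(\eta n)$. By Claim~\ref{cl:scores}, the total gain is at most
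\[
Q+4N+\sum_\beta\frac{32\iota+8Z_\beta}{\eta}\le\frac{41\iota Q}{\eta}.
\]

An extra episode follows an accurate test whose average loss exceeded $J(s_0)+6\eta B$. Hence $\ell(\pi,g,B)>J(s_0)+5\eta B$. By Lemma~\ref{lem:progress}, the conditional expected gain of this episode is at least $\eta/(8\Lambda)$. By \eqref{eq:chernoff}, the number of extra episodes is at most
\[
\frac{8\Lambda}{\eta}\Big(\frac{82\iota Q}{\eta}+2\Lambda\Big)\le\frac{664\Lambda\iota Q}{\eta^2}=\frac{99600\,N\Lambda^4}{\eta^2}.
\]
The tests contain at most $QR\le380N\Lambda^4/\eta^2$ episodes. So the session makes at most $10^5N\Lambda^4\eta^{-2}\cdot193L\Lambda<T$ steps.
\end{proof}

\begin{lemma}\label{lem:phase}
With probability at least $1-11e^{-\Lambda}$, a phase has the following properties.
\begin{itemize}
\item If $m\ge S$, it is not abandoned.
\item If it is not abandoned, then $\cS_L\subseteq K\subseteq\cS_{(1+\eps)L}$, and every $g\in K\setminus\{s_0\}$ satisfies
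\begin{equation}\label{eq:refined}
B_g<16\,d_K(g),\qquad \ell(\sigma_g,g,B_g)\le\min\{\kappa d_K(g),B_g/4\}+7\eta B_g .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We exclude six events for {\tt Discover} and five for {\tt Refine}, each of probability at most $e^{-\Lambda}$.

Consider {\tt Discover}. By \eqref{eq:tests}, we may assume that all its tests are accurate (one event). Since $8L\le B<16L$, a successful call satisfies
\[
\ell(\pi,g,B)\le\kappa L+7\eta B\le(1+115\eta)L\le(1+\eps)L\le B-1 .
\]
By Lemma~\ref{lem:restart}, $d_K(g)\le(1+\eps)L$ when $g$ is added. By induction, at all times $K\subseteq\cS_{(1+\eps)L}$, and $d_K(g)\le2L$ for all $g\in K$.

Fix an enumeration $x_0=s_0,x_1,x_2,\ldots$ of $\cS_L$ such that $d_{K_j}(x_j)\le L$, where $K_j=\{x_0,\ldots,x_{j-1}\}$. We may assume that the conclusion of Lemma~\ref{lem:optimism} holds for $(K_j,x_j,\scale(L))$ whenever $1\le j\le m$ and $j<|\cS_L|$ (one event). Suppose that {\tt Discover} returns a set $K$ not containing $\cS_L$, and let $x_j$ be the first missing state. Then $K_j\subseteq K$ and $j\le|K|\le m$. If $x_j$ is a candidate, it satisfies the condition of the while loop by Lemma~\ref{lem:optimism}(a). If it is not, then $\bot$ satisfies this condition by Lemma~\ref{lem:optimism}(b). In both cases the loop has not ended, a contradiction.

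Now let $m\ge S$. Then $|K|$ never exceeds $m$. Let $D=\cS_{(1+\eps)L}$. Let $G$ consist of $\bot$ and of all states that have probability at least $e^{-3\Lambda}$ under some row of $D$. We have $|G|\le Ne^{3\Lambda}+1\le e^{4\Lambda}$. Fix two steps $t<t'\le T$. The probability that step $t$ leads to a state outside $G$, and that step $t'$ uses a row of $D$ and leads to the same state, is at most $e^{-3\Lambda}$. Since $T^2e^{-3\Lambda}\le e^{-\Lambda}$, we may assume that this never happens (one event). Then all candidates belong to $G$, and the session is regular. By Lemma~\ref{lem:session}, we may assume that it makes fewer than $T$ steps (three events). So the phase is not abandoned in {\tt Discover}.

Consider {\tt Refine}, and condition on a completed execution of {\tt Discover} as above. The set $K$ is now fixed, and the tapes are new. We may assume that all tests are accurate (one event). By Lemma~\ref{lem:session} with $D=K$ and $G=K\setminus\{s_0\}$, we may assume that fewer than $T$ steps are made (three events). Finally, we may assume that Lemma~\ref{lem:optimism}(a) holds with $K'=K$ for all $g\in K\setminus\{s_0\}$ and all scales $B\ge2d_K(g)$ (one event).

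Fix $g$, and let $d=d_K(g)$. At the scale $B=\scale(d)$ we always have $J_{g,B}(s_0)\le\kappa d\le B/4$. So $B$ never exceeds $\scale(d)$, the phase is not abandoned, and $B_g<16d$. The successful call, with plan $J$, satisfies
\[
\ell(\sigma_g,g,B_g)\le J(s_0)+7\eta B_g\le B_g/4+7\eta B_g\le B_g/2 .
\]
By Lemma~\ref{lem:restart}, $d\le B_g/2$. Hence Lemma~\ref{lem:optimism}(a) applies at the scale $B_g$, and $J(s_0)\le\kappa d$. This proves \eqref{eq:refined}.
\end{proof}

\begin{theorem}\label{th:restart}
With probability at least $1-\delta$, Algorithm {\tt Explore} stops at cost $\cO\big(\frac{LSA}{\eps^2}\log^5\frac{LSA}{\eps\delta}\big)$, its output satisfies $\cS_L\subseteq K\subseteq\cS_{(1+\eps)L}$, and the restart strategy returned for each $g\in K\setminus\{s_0\}$ reaches $g$ in at most $(1+\eps)d_K(g)$ expected steps.
\end{theorem}

\begin{proof}
The phase with guess $m$ violates the properties of Lemma~\ref{lem:phase} with probability at most $11e^{-\Lambda}\le\delta/m$. These bounds sum to $\delta$ over $m=2,4,8,\ldots$ Assume that no phase violates them. Then the algorithm stops in a phase with $m\le2S$. Each phase costs $\cO(T)$, and the values of $T$ grow at least geometrically. This gives the bound on the cost. By \eqref{eq:refined} and Lemma~\ref{lem:restart}, the restart strategy for $g$ needs at most $(\kappa+112\eta)d_K(g)\le(1+\eps)d_K(g)$ expected steps.
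\end{proof}

\section{Exploration with stationary policies}\label{sec:stat}

A restart strategy counts its steps, so it is not a policy. We cannot simply remove the deadline: with a tiny probability, $\sigma_g$ may enter a set of states that it never leaves, and then its expected time is infinite. In this section we append a third procedure to each phase, which produces policies without changing the order of the cost.

The procedure first runs the policies $\sigma_g$ to decide how many outcomes of each row are needed. It then collects that many new outcomes. Since the sizes are fixed before the new outcomes are drawn, Lemma~\ref{lem:plan}(c) applies to every row, and a pessimistic plan certifies its greedy policy at every state. Let $M=\lceil12\iota/\eta\rceil$. As before, the phase is abandoned if the procedure has made $T$ steps.

\begin{algorithm}[H]
\caption{${\tt Consolidate}(K,(\sigma_g,B_g)_g)$}
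$w_i:=0$ for every row $i$ of $K$\;
\ForEach{$g\in K\setminus\{s_0\}$}{
\Repeat{the sum of the $R$ values of $y$ in this block is at most $\eta R/4$}{
\For{$k=1,\ldots,R$}{
run an episode of $(\sigma_g,g,B_g)$, and let $v_i$ be its number of uses of row $i$\;\label{l:pilot}
$y:=\min\{1,\sum_iv_i/\max\{w_i,1\}\}$\;\label{l:y}
$w_i:=w_i+\min\{v_i,\max\{w_i,1\}\}/M$ for every row $i$ of $K$\;
}}}
for every row $i$ of $K$, let $n_i:=\lfloor Mw_i\rfloor$ if $w_i\ge1$, and $n_i:=0$ otherwise\;
for each episode of line~\ref{l:pilot}, run $16$ new episodes of the same triple\;\label{l:replay}
abandon the phase if some row $i$ has fewer than $n_i$ outcomes in line~\ref{l:replay}\;
$X_i:=$ the sample formed by the first $n_i$ of these outcomes, for every row with $n_i\ge1$\;
\ForEach{$g\in K\setminus\{s_0\}$}{
$\pi_g:=$ the greedy policy of the plan for $K$, $g$, $B_g$, $(X_i)$ and prices $c_i=1+3\iota/(\theta n_i)$\;}
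\Return $K$ and $(\pi_g)_{g\in K}$, where $\pi_{s_0}$ always resets\;
\end{algorithm}

\begin{theorem}\label{th:main}
Consider any MDP with a finite or countably infinite set of states and with $A$ actions, including $\reset$. Let $L\ge1$, $0<\eps\le1$, $0<\delta<1$ and $S=|\cS_{(1+\eps)L}|$. Append {\tt Consolidate} to each phase of Algorithm {\tt Explore}, and return its output in the first phase that is not abandoned. With probability at least $1-\delta$, this algorithm stops at cost
\[
\cO\Big(\frac{LSA}{\eps^2}\log^5\frac{LSA}{\eps\delta}\Big)
\]
and returns a set $K$ with $\cS_L\subseteq K\subseteq\cS_{(1+\eps)L}$, together with policies restricted to $K$ such that $V_g^{\pi_g}(s_0)\le(1+\eps)d_K(g)$ for all $g\in K$. In particular, it solves the strong version of autonomous exploration.
\end{theorem}

\begin{proof}
The last statement follows from the others, because $d_K\le d_{\cS_L}$. Consider a phase that reaches {\tt Consolidate} with the properties of Lemma~\ref{lem:phase}. We show that, with probability at least $1-4e^{-\Lambda}$, the phase is not abandoned and its policies are as required. Since $15e^{-\Lambda}\le\delta/m$, the theorem then follows as in the proof of Theorem~\ref{th:restart}.

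The episodes of line~\ref{l:pilot} will be called \emph{pilot episodes}, and those of line~\ref{l:replay} \emph{replays}.

\begin{claim}
Procedure {\tt Consolidate} makes fewer than $T$ steps.
\end{claim}

\begin{proofclaim}
Let $\Phi(w)=\int_0^w dx/\max\{x,1\}$. The weights $w_i$ never exceed $T$, so $\sum_i\Phi(w_i)\le N(1+\ln T)\le N\Lambda$. In a pilot episode, $w_i$ grows by at most $\bar w_i=\max\{w_i,1\}$. Hence $\Phi(w_i)$ grows by at least $\min\{v_i/\bar w_i,1\}/(2M)$, and $\sum_i\Phi(w_i)$ grows by at least $y/(2M)$. So the sum of all values of $y$ is at most $2MN\Lambda$.

Every block, except the last one for each goal, contributes more than $\eta R/4$ to this sum. Thus there are at most $mR+8MN\Lambda/\eta\le3200N\Lambda^3/\eta^2$ pilot episodes. Together with the replays, they take at most $17\cdot3200\cdot193\,LN\Lambda^4/\eta^2<T$ steps.
\end{proofclaim}

From now on, $w_i$ denotes the final weight of row $i$. Let $\bar y_g$ be the expected value of the quantity $y$ of line~\ref{l:y} for a new episode of $(\sigma_g,g,B_g)$, computed with the final weights.

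\begin{claim}\label{cl:cover}
With probability at least $1-e^{-\Lambda}$, we have $\bar y_g\le\eta$ for all $g\in K\setminus\{s_0\}$.
\end{claim}

\begin{proofclaim}
Apply the first inequality of \eqref{eq:chernoff}, with $t=2\Lambda$, to each of the at most $T$ blocks. Weights only grow, so in every pilot episode for $g$ the conditional mean of $y$ is at least $\bar y_g$. The last block for $g$ gives $R\bar y_g\le\eta R/2+4\Lambda\le\eta R$.
\end{proofclaim}

\begin{claim}
With probability at least $1-2e^{-\Lambda}$, the replays contain at least $n_i$ outcomes of each row $i$.
\end{claim}

\begin{proofclaim}
For every row $i$ and every power of two $1\le h\le2T$, apply the second inequality of \eqref{eq:chernoff}, with $t=2\Lambda$, to the values $x=\min\{v_i,h\}/h$ of the pilot episodes. All these inequalities hold with probability at least $1-e^{-\Lambda}$.

Suppose that they hold, and consider a row with $w_i\ge1$. Choose $h$ with $w_i\le h<2w_i$, and let $b=Mw_i/h\ge M/2\ge4\Lambda$. A pilot episode increased the weight of $i$ by at most $\min\{v_i,h\}/M$. So the sum of the values $x$ over the pilot episodes is at least $b$, and the sum of their conditional means is at least $(b-2\Lambda)/2\ge b/4$.

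The conditional mean of $x$ depends only on the triple of the episode. Hence, given the pilot episodes, the sum of the means of $x$ over the replays is at least $4b$. By the first inequality of \eqref{eq:chernoff}, the sum of the values $x$ over the replays is at least $2b-2\Lambda\ge b$, except with probability $e^{-2\Lambda}$. Then row $i$ is used at least $hb=Mw_i\ge n_i$ times. A union bound over the rows finishes the proof.
\end{proofclaim}

Condition on the pilot episodes, and assume the conclusion of Claim~\ref{cl:cover}. The sizes $n_i\le T$ are now fixed. Let the outcomes of each row in the replays be read from a new tape, and define $X_i$ by the first $n_i$ entries of this tape, whether or not they are all read. The $X_i$ are independent, and they are the samples of the procedure if the phase is not abandoned.

Fix $g\in K\setminus\{s_0\}$. Let $B=B_g$, and let $J$ be the plan that defines $\pi_g$. Consider the following auxiliary problem with the true transitions. The agent must reach $g$ using admissible pairs for $K$. A reset costs $1$, and a use of row $i$ costs $1+r_i$, where $r_i=6\iota/(\theta n_i)$. Rows with $n_i=0$ are forbidden. At any time, the agent may give up and pay $B$. Let $U:\cS\to[0,B]$ be the optimal cost. It does not depend on the samples.

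\begin{claim}\label{cl:aux}
$U(s_0)\le\ell(\sigma_g,g,B)+2\eta B$.
\end{claim}

\begin{proofclaim}
Follow an episode of $(\sigma_g,g,B)$, and give up if $g$ is not reached after $H$ steps. Also give up just before a step that would bring the sum of $1/\max\{w_i,1\}$, over all uses of rows so far, to $1$ or more. This strategy uses only rows with $w_i>1$. For such rows $n_i\ge Mw_i/2$, and thus $r_i\le B/w_i$.

Let $y$ be the quantity of line~\ref{l:y} for the full episode, with the final weights. The terms $r_i$ paid by the strategy add up to at most $By$. If it gives up for the second reason, then $y=1$. So its cost is always at most the loss of the episode plus $2By$. The claim follows from $\bar y_g\le\eta$.
\end{proofclaim}

By Lemma~\ref{lem:score}(a) and Lemma~\ref{lem:plan}(c), we have
\begin{equation}\label{eq:final}
z(X_i,\varphi(U))\le\iota\qquad\text{and}\qquad z(X_i,J)\le\iota
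\end{equation}
for all goals $g\in K\setminus\{s_0\}$ and all rows with $n_i\ge1$, except with probability $mN(2e^{-\iota}+e^{2\Lambda-\iota})\le e^{-\Lambda}$. This is the fourth and last exceptional event. Assume that \eqref{eq:final} holds.

Let $W=\kappa\varphi(U)$ and $s\ne g$. If $U(s)=B$, then $W(s)=\kappa(1-\eta)B\ge B$. Otherwise $U(s)=1+r_i+P_iU$ for some allowed pair $i=(s,a)$, where $r_i=0$ for a reset. In this case Lemma~\ref{lem:transfer} gives $W(s)\ge c_i+X_iW$. So $\cT W\le W$. By Lemma~\ref{lem:plan}(a), Claim~\ref{cl:aux} and \eqref{eq:refined},
\[
J(s_0)\le\kappa U(s_0)\le\kappa\big(\min\{\kappa d_K(g),B/4\}+9\eta B\big).
\]
In particular, $J(s_0)\le B/2$, and Lemma~\ref{lem:plan}(b) applies. Let $s\ne g$ and $i=(s,\pi_g(s))$. If $i$ is a row, then its price is finite, so $n_i\ge1$. By \eqref{eq:slope}, Lemma~\ref{lem:score}(b) and \eqref{eq:final},
\[
\varphi(J(s))\ge\varphi(X_iJ)+(1-2\eta)\Big(1-\eta+\frac{3\iota}{\theta n_i}\Big)\ge1-3\eta+P_i\varphi(J).
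\]
If $i$ is a reset, the inequality between the two outer expressions follows directly from Lemma~\ref{lem:plan}(b) and \eqref{eq:slope}.

Thus, until $g$ is reached, every step of $\pi_g$ decreases the nonnegative function $\varphi(J)$ by at least $1-3\eta$ in expectation. Since $B<16d_K(g)$ and $\eta\le1/200$, we obtain
\[
V^{\pi_g}_g(s_0)\le\frac{J(s_0)}{1-3\eta}\le\frac{\kappa(\kappa+144\eta)}{1-3\eta}\,d_K(g)\le(1+200\eta)\,d_K(g)=(1+\eps)\,d_K(g).
\]
This completes the proof.
\end{proof}

\section{Conclusion}

Autonomous exploration can be accomplished at cost $\tO(LSA/\eps^2)$ in every finite or countably infinite MDP with a reset action, for every accuracy $0<\eps\le1$, and this matches the lower bound up to logarithmic factors. We made no attempt to optimize the constants or the exponent $5$ of the logarithm. It remains open which power of the logarithm, if any, is necessary for constant $\delta$.

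\end{document}
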